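\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\title{Short proofs of two sharp bounds on the number of maximum matchings in
bipartite multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two principal lower bounds of Kostochka, West, and
Xiang on the number of maximum matchings in a bipartite multigraph with parts
$X$ and $Y$. The first extends a theorem of M.~Hall to multigraphs. We obtain it
from one induction on the number of edges, in a form that is sharp for every
list of degrees on $X$. The second concerns leafless multigraphs in which Hall's
Condition holds strictly. When $|Y|-|X|\ge2$, we obtain it by averaging over the
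uncovered vertices. The only result we assume is P.~Hall's Theorem.
\end{abstract}

\section{Introduction}

We consider how few maximum matchings a bipartite multigraph can have. Following
\cite{KWX}, we call a bipartite multigraph $G$ with parts $X$ and $Y$ an
{\it $X,Y$-bigraph}, and we write $\Phi(G)$ for its number of maximum matchings.
Parallel edges are distinguished in counting matchings and degrees, but each
neighbor of a vertex is counted only once. We write $N(S)$ for the set of
vertices having a neighbor in $S$. An {\it $X$-matching} is a matching that
covers $X$. By the theorem of P.~Hall~\cite{PHa}, one exists if and only if
$|N(S)|\ge|S|$ for all $S\subseteq X$; this is {\it Hall's Condition}.

M.~Hall~\cite{MHa} showed that if $G$ is simple and has an $X$-matching, and all
degrees in $X$ are at least $k$, where $k\le|X|$, then $\Phi(G)\ge k!$.
Ostrand~\cite{Ost} found the minimum for simple graphs with any prescribed
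degrees on $X$. For multigraphs, the degree and the number of neighbors are
separate parameters. Kostochka, West, and Xiang determined the minimum in terms
of both, without assuming Hall's Condition.

\begin{theorem}[{\cite[Theorem 1.1]{KWX}}]\label{main}
Let $n\ge1$ and $k\ge r\ge1$. Among the $X,Y$-bigraphs with $|X|=n$ in which
each vertex of $X$ has degree at least $k$ and at least $r$ neighbors, the
minimum value of $\Phi$ is
$$
\begin{cases}
r!\,(k-r+1)&\text{if $n\ge r$,}\\
[r+n(k-r)]\prod_{i=1}^{n-1}(r-i)&\text{if $n\le r$.}
\end{cases}
$$
\end{theorem}

Their second principal result, which they describe as their most difficult,
gives a bound that grows with the graph. An $X,Y$-bigraph is {\it $X$-surplus}
if $|N(S)|>|S|$ whenever $\varnothing\ne S\subsetneq X$. It is {\it leafless} if
no vertex has fewer than two neighbors.

\begin{theorem}[{\cite[Theorem 1.5]{KWX}}]\label{leaf}
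Let $n\ge2$ and $t,b\ge0$. Among the leafless $X$-surplus $X,Y$-bigraphs with
$|X|=n$, $|Y|=n+t$, and $2(n+t)+b$ edges, the minimum value of $\Phi$ is
$$[(n-1)t+2+b](t+1).$$
\end{theorem}

Every leafless bigraph has at least $2|Y|$ edges, so $b\ge0$ is no restriction.
For simple graphs, the lower bound is due to Minc~\cite{Minc} when $t=0$ and to
Liu and Liu~\cite{LL} when $t=1$.

We prove Theorem~\ref{main} in Section~\ref{sec:deg}. Section~\ref{sec:small}
treats Theorem~\ref{leaf} for $t\le1$, and Section~\ref{sec:avg} completes its
proof. The sharpness examples come from \cite{KWX}; we verify them for
completeness.

The only earlier proofs of the full theorems that we know are those in
\cite{KWX}. There, Theorem~\ref{main} is proved in three stages. A shifting lemma
normalizes the multiplicities, a second induction starts from M.~Hall's bound,
and a reduction using the defect formula handles graphs with no $X$-matching. We
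keep the classical division into two cases \cite{MHa,HV}, and as in \cite{KWX}
we count the matchings through a deleted edge. The change is to replace the
minimum degree by the minimum degree-sum of $\min\{n,r\}$ vertices. Edges can
then be deleted one at a time, and a single induction replaces all three stages
and proves M.~Hall's bound along the way.

The proof of Theorem~\ref{leaf} in \cite{KWX} uses ear decompositions for $t=0$.
It continues with six steps involving pendant $4$-cycles, ``slim'' sets, and
explicit counts in small graphs. The fifth step uses the identity
\begin{equation}\label{avg}
t\,\Phi(G)=\sum_{y\in Y}\Phi(G-y),
\end{equation}
after reducing to the case where $b=0$ and every $G-y$ inherits the hypotheses.
Our main observation is that for $t\ge2$ no such reduction is needed. Each $G-y$
contains a canonical subgraph that inherits the hypotheses, and the sizes of
these subgraphs are governed by one partition of $Y$. For $t=0$ we use a
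standard dimension count (see \cite{Bir,BG}). For $t=1$ we delete edges and
merge vertices as in Steps 4 and 6 of \cite{KWX}, and we observe that when
neither operation is available the bound follows directly from the case $t=0$.

\section{Degree-Sum Restrictions on $X$}\label{sec:deg}

Given positive integers $n$ and $r$, in this section we write
$$s=\min\{n,r\}\qquad\text{and}\qquad q=\prod_{i=1}^{s-1}(r-i).$$
Both values in Theorem~\ref{main} equal $(r+\beta)q$ with $\beta=s(k-r)$. We
start with Construction~2.1 of \cite{KWX}, adjusted to allow unequal degrees.

\begin{construction}\label{con1}
{\it Given $r\le d_1\le\dots\le d_n$, an $X,Y$-bigraph with these degrees on
$X$, at least $r$ neighbors for each vertex of $X$, and $\Phi=(r+\beta)q$, where
$\beta=\sum_{i=1}^s(d_i-r)$.}
Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_{\max\{n,r\}}\}$. Join $x_i$ to
$y_1,\dots,y_r$ if $i\le r$, and to $y_2,\dots,y_r$ and $y_i$ if $i>r$. For each
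$i$, add $d_i-r$ {\it spare} edges from $x_i$ to $y_1$.

If $n>r$, then $x_1,\dots,x_r$ use up $y_1,\dots,y_r$, which forces $x_iy_i$ for
$i>r$. Thus in all cases $\Phi$ counts the ways to match $x_1,\dots,x_s$. Of
these, $rq$ use no spare edge. Each of the $\beta$ spare edges at these vertices
is used in $q$ ways, and no matching contains two spare edges.
\end{construction}

\begin{remark}\label{edge}
If $xy$ is an edge of an $X$-surplus $X,Y$-bigraph $G$, then $G-x-y$ satisfies
Hall's Condition, since each subset of $X-\{x\}$ loses at most one neighbor.
Hence the number of $X$-matchings containing this edge is $\Phi(G-x-y)$, which
is positive.
\end{remark}

Theorem~\ref{main} follows from Construction~\ref{con1} with all $d_i=k$ and the
next theorem with $\beta=s(k-r)$.

\begin{theorem}\label{sum}
Let $G$ be an $X,Y$-bigraph with $|X|=n$ in which each vertex of $X$ has at
least $r$ neighbors, and let $\beta$ be a nonnegative integer. If any $s$
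vertices of $X$ have degree-sum at least $sr+\beta$, then
$\Phi(G)\ge(r+\beta)q$.
\end{theorem}

\begin{proof}
We use induction on the number of edges, for all $n,r,\beta$ simultaneously.

\smallskip
{\bf Case 1:} {\it $G$ is not $X$-surplus.}
Let $S$ be a minimal nonempty proper subset of $X$ with $|N(S)|\le|S|$, and let
$H$ be the subgraph induced by $S\cup N(S)$. In fact $|N(S)|=|S|$: this is clear
if $|S|=1$, and otherwise any $|S|-1$ vertices of $S$ already have at least
$|S|$ neighbors. By minimality, $H$ satisfies Hall's Condition, so it has a
perfect matching.

A maximum matching of $G$ has at most $|S|$ edges meeting $N(S)$, and these
include all its edges meeting $S$. Replacing them with any perfect matching of
$H$ gives a maximum matching, so $\Phi(G)\ge\Phi(H)$. Since $n>|S|\ge r$, the
values of $s$ and $q$ are the same for $H$ as for $G$. The induction hypothesis
gives $\Phi(H)\ge(r+\beta)q$.

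\smallskip
{\bf Case 2:} {\it $G$ is $X$-surplus.}
Every edge $xy$ lies in at least $q$ $X$-matchings. For $s=1$ this is
Remark~\ref{edge}. For $s>1$, apply in addition the induction hypothesis to
$G-x-y$, with $(n-1,r-1,0)$ in place of $(n,r,\beta)$.

If $\beta=0$, then summing over $r$ edges at one vertex of $X$ gives
$\Phi(G)\ge rq$. If $\beta>0$, then some $x\in X$ has degree greater than $r$,
so we can delete an edge $e$ at $x$ and leave $x$ with at least $r$ neighbors.
Now $G-e$ satisfies the hypotheses with $\beta-1$, and it has an $X$-matching
(through any other edge at $x$). Hence
$\Phi(G)\ge\Phi(G-e)+q\ge(r+\beta)q$.
\end{proof}

\section{At Most One Excess Vertex}\label{sec:small}

We turn to Theorem~\ref{leaf}, beginning with sharpness for all $t$.

\begin{construction}[{\cite[Construction 4.5]{KWX}}]\label{con2}
{\it A bigraph attaining the value in Theorem~\ref{leaf}.}
In a cycle with vertices $x_1,y_1,\dots,x_n,y_n$ in order, replace $y_n$ with a
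set $T$ of $t+1$ vertices adjacent to $x_1$ and $x_n$, and add $b$ copies of
$x_1y_1$. The result is leafless and $X$-surplus and has $2(n+t)+b$ edges.

Every $X$-matching matches $x_1$ or $x_n$ into $T$. There are $t+1$ in which
only $x_1$ is matched into $T$, and $(t+1)(b+1)$ in which only $x_n$ is. There
are $(t+1)t(n-1)$ in which both are, since the rest of the matching is
determined by which of $y_1,\dots,y_{n-1}$ it misses. The total is
$[(n-1)t+2+b](t+1)$.
\end{construction}

The next lemma gives the lower bound for $t=0$.

\begin{lemma}\label{t0}
If $G$ is an $X$-surplus $X,Y$-bigraph with $|X|=|Y|=n$ and $m\ge1$ edges, then
$G$ has at least $m-2n+2$ perfect matchings.
\end{lemma}

\begin{proof}
Let $W$ be the space of real weightings of the edges whose sums at the vertices
are constant on $X$ and constant on $Y$. It is defined by $2n-2$ linear
equations, so $\dim W\ge m-2n+2$. We show that the incidence vectors of the
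perfect matchings span $W$.

Let $f\in W$ be nonnegative and nonzero. Its two constants are equal, since
$|X|=|Y|$. Comparing the total weights at a set and at its neighborhood shows
that the support of $f$ satisfies Hall's Condition. Subtracting a suitable
multiple of a perfect matching therefore leaves a nonnegative vector of $W$ with
smaller support. By iteration, every nonnegative vector of $W$ lies in the span.
By Remark~\ref{edge}, the sum $u$ of all perfect matchings is positive on every
edge. For any $f\in W$ and large $\lambda$, the span thus contains
$f+\lambda u$, and hence it contains $f$.
\end{proof}

Call an $X,Y$-bigraph with $X\ne\varnothing$ {\it good} if $|N(S)|>|S|$ for
every nonempty $S\subseteq X$, including $X$ itself, and each vertex of $Y$ has
at least two neighbors. The good bigraphs are exactly those in
Theorem~\ref{leaf} with $t\ge1$. If $G$ is good and $y\in Y$, then $G-y$
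satisfies Hall's Condition, so $\Phi(G-y)$ counts the $X$-matchings of $G$ that
miss $y$.

\begin{remark}\label{two}
If a nonempty bigraph has a perfect matching, and each vertex in one of its
parts has at least two neighbors, then it has at least two perfect matchings.
This is Theorem~\ref{main} with $k=r=2$, applied to that part.
\end{remark}

When $t=1$ and there are $m$ edges, the value in Theorem~\ref{leaf} is
$2(m-n-1)$.

\begin{lemma}\label{t1}
If $G$ is a good $X,Y$-bigraph with $|X|=n$, $|Y|=n+1$, and $m$ edges, then
$\Phi(G)\ge2(m-n-1)$.
\end{lemma}

\begin{proof}
We use induction on $m$. Every edge $e$ lies in at least two $X$-matchings.
Indeed, Remark~\ref{edge} provides one, and its uncovered vertex has a neighbor
not on $e$, which can be rematched to that vertex. If $G-e$ is good, then
$\Phi(G)\ge\Phi(G-e)+2\ge2(m-n-1)$. Hence we may assume that no $G-e$ is good.
In particular, $G$ is simple.

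We next find a vertex of degree $2$ in $Y$, using a spanning tree of the kind
introduced by Lov\'asz~\cite{Lov}. Fix an $X$-matching $M$, and let $y_0$ be its
uncovered vertex. We label the edges of $M$ as $x_1y_1,\dots,x_ny_n$ in turn. At
step $i$, the unlabeled vertices of $X$ have more neighbors than mates, so some
edge $f_i$ joins one of them to $\{y_0,\dots,y_{i-1}\}$. Call that vertex $x_i$
and its mate $y_i$. Let $F=M\cup\{f_1,\dots,f_n\}$. Already in $F$, each
nonempty $S\subseteq X$ has more than $|S|$ neighbors: its mates and the end of
$f_i$ in $Y$, where $i$ is least with $x_i\in S$. Only one edge of $F$ meets
$y_n$. If $y_n$ had degree at least $3$, then deleting an edge at $y_n$ outside
$F$ would leave a good bigraph. Thus $y_n$ has degree $2$. Write $y=y_n$ and
$N(y)=\{x,x'\}$.

\smallskip
{\bf Case 1:} {\it No other vertex has neighborhood $\{x,x'\}$.}
Form $G'$ from $G-y$ by merging $x$ and $x'$ into a vertex $z$, keeping parallel
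edges. A subset of $X$ containing $x$ and $x'$ loses one element and one
neighbor, and a subset containing neither is unaffected. Each vertex of
$Y-\{y\}$ still has at least two neighbors, so $G'$ is good.

Each maximum matching of $G'$ gives a matching of $G-y$ that covers all of $X$
except one of $x$ and $x'$, and we match that vertex to $y$. By
Remark~\ref{two}, at least two further $X$-matchings miss $y$. Since $G'$ has
$m-2$ edges,
$$\Phi(G)\ge\Phi(G')+2\ge2[(m-2)-(n-1)-1]+2=2(m-n-1).$$

{\bf Case 2:} {\it Another vertex $y'$ has neighborhood $\{x,x'\}$.}
Form $G^*$ from $G-y-y'$ by merging $x$ and $x'$ into $z$ as before and adding
one new edge from $z$ to each vertex of $Y-\{y,y'\}$. Now $G^*$ has $m+n-5$
edges and $n-1$ vertices in each part. Sets containing $z$ are adjacent to the
whole other part, and subsets of $X-\{x,x'\}$ keep their neighborhoods. Hence
Lemma~\ref{t0} applies and gives at least $m-n-1$ perfect matchings in $G^*$.

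Each of them yields two $X$-matchings of $G$. If $z$ is covered by an edge
inherited from one of $x$ and $x'$, then match the other to $y$ or to $y'$. If
$z$ is covered by a new edge, then discard that edge and match $\{x,x'\}$ with
$\{y,y'\}$ in either way. A perfect matching of $G^*$ is determined by its
inherited edges, so these $X$-matchings are all distinct.
\end{proof}

\section{Averaging over Uncovered Vertices}\label{sec:avg}

For larger $t$ we apply \eqref{avg}, which holds for every good bigraph because
each $X$-matching misses exactly $t$ vertices of $Y$. The partition in Step 1
comes from the usual uncrossing argument for neighborhoods (see \cite{LP}).

\begin{proof}[Proof of Theorem~\ref{leaf}]
Construction~\ref{con2} attains the stated value. We prove the lower bound by
induction on $t$. By Lemmas~\ref{t0} and~\ref{t1}, we may assume that $G$ is a
good bigraph with $t\ge2$.

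\smallskip
{\bf Step 1:} {\it A partition of $Y$.}
For nonempty $C\subseteq Y$, let $S(C)=\{x\in X\colon N(x)\subseteq C\}$. Since
$G$ is good, $|S(C)|\le|C|-1$. Call $C$ {\it full} if equality holds. Every
singleton is full. If two full sets $C$ and $C'$ intersect, then their union is
full, because $S(C)\cap S(C')=S(C\cap C')$ and hence
$$|S(C\cup C')|\ge(|C|-1)+(|C'|-1)-(|C\cap C'|-1)=|C\cup C'|-1.$$
Thus the maximal full sets $C_1,\dots,C_p$ partition $Y$. Let $c_i=|C_i|$ and
$S_i=S(C_i)$. The sets $S_i$ are disjoint, so the set $Z=X-\bigcup_iS_i$ has
size $n-\sum_i(c_i-1)=p-t$. Note that $N(C_i)\subseteq S_i\cup Z$.

\smallskip
{\bf Step 2:} {\it Each graph $G_i=G-S_i-C_i$ is good.}
Its parts have sizes $n-c_i+1$ and $n-c_i+t$, which differ by $t-1\ge1$. In
particular, $Y-C_i$ is nonempty. Its vertices keep all their edges, so each
still has at least two neighbors. This also shows that $c_i\le n-1$. Suppose
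that a nonempty set $T\subseteq X-S_i$ has at most $|T|$ neighbors outside
$C_i$, and let $C=C_i\cup N(T)$. Then $|S(C)|\ge|S_i|+|T|\ge|C|-1$, so $C$ is a
full set properly containing $C_i$, a contradiction.

\smallskip
{\bf Step 3:} {\it Averaging.}
Let $b_i=\sum_{y\in C_i}(d_G(y)-2)$, so that $b_i\ge0$ and $\sum_ib_i=b$. The
induction hypothesis gives
$$\Phi(G_i)\ge t\,[(n-c_i)(t-1)+2+b-b_i].$$
For $y\in C_i$, an $X$-matching of $G-y$ matches $S_i$ onto $C_i-\{y\}$. If
$Z=\varnothing$, then each vertex of $C_i$ has at least two neighbors in $S_i$,
so by Remark~\ref{two} there are at least two ways to match $S_i$ onto
$C_i-\{y\}$. Hence $\Phi(G-y)\ge w\,\Phi(G_i)$, where $w=2$ if $Z=\varnothing$
and $w=1$ otherwise.

Let $P=w\sum_ic_i(n-c_i)$. Substituting in \eqref{avg} and using
$\sum_ic_i=n+t$ and $c_i\le n-1$, we obtain
\begin{equation}\label{bound}
\Phi(G)\ge(t-1)P+\sum_ic_i(2+b-b_i)\ge(t-1)P+2(n+t)+(t+1)b.
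\end{equation}

{\bf Step 4:} {\it $P\ge(t+2)(n-1)$.}
Since $1\le c_i\le n-1$, each of the $t+|Z|$ terms $c_i(n-c_i)$ is at least
$n-1$. This suffices when $|Z|\ge2$. It also suffices when $Z=\varnothing$,
since then $wt=2t\ge t+2$. When $|Z|=1$, each $S_i$ is nonempty, because $C_i$
has at least two neighbors in $S_i\cup Z$. Thus $c_i\ge2$ and
$n-c_i=\sum_{j\ne i}(c_j-1)\ge t\ge2$. It follows that $n\ge4$ and
$$P\ge2(n-2)(t+1)=(t+2)(n-1)+t(n-3)-2\ge(t+2)(n-1).$$

Finally, \eqref{bound} and Step 4 yield
\[
\Phi(G)\ge(t-1)(t+2)(n-1)+2(n+t)+(t+1)b=[(n-1)t+2+b](t+1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir}
G. Birkhoff, Tres observaciones sobre el algebra lineal,
{\it Univ. Nac. Tucum\'an Rev. Ser. A} 5 (1946), 147--151.

\bibitem{BG}
R. A. Brualdi and P. M. Gibson, Convex polyhedra of doubly stochastic matrices.
I. Applications of the permanent function,
{\it J. Combin. Theory Ser. A} 22 (1977), 194--230.

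\bibitem{MHa}
M. Hall, Jr., Distinct representatives of subsets,
{\it Bull. Amer. Math. Soc.} 54 (1948), 922--926.

\bibitem{PHa}
P. Hall, On representatives of subsets,
{\it J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{HV}
P. R. Halmos and H. E. Vaughan, The marriage problem,
{\it Amer. J. Math.} 72 (1950), 214--215.

\bibitem{KWX}
A. V. Kostochka, D. B. West, and Z. Xiang, Sharp lower bounds for the number of
maximum matchings in bipartite multigraphs, arXiv:2211.10427 (2022).

\bibitem{LL}
Y. Liu and G. Liu, Number of maximum matchings of bipartite graphs with positive
surplus, {\it Discrete Math.} 274 (2004), 311--318.

\bibitem{Lov}
L. Lov\'asz, A generalization of K\H{o}nig's theorem,
{\it Acta Math. Acad. Sci. Hungar.} 21 (1970), 443--446.

\bibitem{LP}
L. Lov\'asz and M. D. Plummer, {\it Matching Theory}, North-Holland, 1986.

\bibitem{Minc}
H. Minc, On lower bounds for permanents of $(0,1)$ matrices,
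{\it Proc. Amer. Math. Soc.} 22 (1969), 117--123.

\bibitem{Ost}
P. A. Ostrand, Systems of distinct representatives, II,
{\it J. Math. Anal. Appl.} 32 (1970), 1--4.

\end{thebibliography}

\end{document}
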